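\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Sharp limit on broadband weak field detection in multi-probe optomechanical systems at finite optical power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a network of mechanical probes can lower the additional noise of an optomechanical detector over a frequency band at a given optical power.
For any number of undamped probes, any static couplings, and coherent, squeezed or entangled light, the peak noise in the band is at least $S_0\coth\beta$.
Here $S_0$ is the known limit for unlimited power and $\beta$ measures the optical power per unit bandwidth.
This is one case of a sharp inequality that holds for every increasing concave function of the signal-to-noise ratio.
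An explicit chain of $N$ probes in one cavity approaches all of these limits at once.
Its peak noise exceeds the minimum by $O(N^{-2})$.
The minimum lies a factor of at least $\pi^2/4$ below the peak noise of the dual-probe scheme of Zhang \emph{et al.} with any coupling, and of any entanglement-enhanced array of identical sensors with the same resources.
Two probes already gain a factor of two.
We also bound the effects of damping and temperature and apply the results to a magnetometer.
\end{abstract}

\maketitle

\section{Introduction}
Quantum correlations have become a practical tool in the detection of weak signals.
Squeezed light has improved an optomechanical magnetometer \cite{Li}, and correlations generated by radiation pressure have allowed force measurements below the standard quantum limit (SQL) \cite{Mason}.
Entangled light enhances arrays of sensors \cite{Xia,Brady}, and a further gain is expected when one beam reads many sensors \cite{Carney,Marchese}.

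For a given optomechanical system, the limits at a single frequency are well understood.
They are set by the quantum Cram\'er-Rao bound \cite{TWC}, optical loss \cite{Kimble}, the dissipative quantum limit \cite{Khalili,Woodworth} and the thermal bath \cite{Bowen,Roda}.
However, the mechanical system can itself be designed.
The responses of two modes can cancel the back-action \cite{Briant,Caniard}, and Zhang \emph{et al.} \cite{Zhang} proposed to suppress the additional noise with two coupled probes in one cavity.
Chains of resonators were studied earlier for resonant-mass antennas \cite{Richard,Michelson,Price}.
That work showed that the frequency integral of the inverse noise is limited by the amplifier, whatever the network.
This limit does not involve the optical power.
Bounds of the Bode-Fano type \cite{Fano} have been derived for axion receivers, where they are approached by Chebyshev filters \cite{Chaudhuri}, but there the constraint comes from the loss of the source.

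To our knowledge, the lowest noise that a network of probes can maintain over a band at \emph{finite} optical power has not been determined.
We find it here for negligible mechanical damping, jointly over the network, the squeezed or entangled input light, and the linear readout.
One spectrum turns out to be optimal for the peak noise and for every increasing concave function of the signal-to-noise ratio (SNR).
The proof combines a Bode-type integral with the equilibrium measures of potential theory \cite{Saff}.
The design uses classical Chebyshev synthesis.

Section II sets up the model and gives the output fields.
Section III derives the limit and the optimal network, compares them with existing schemes, and includes thermal noise.
Section IV treats a magnetometer, and Sec.~V concludes.

\section{Model and Hamiltonian}
We consider $N$ probes and $M$ driven cavities,
\begin{align}
H={}&\tfrac12p^Tp+\tfrac12q^TKq-B(t)\,\xi^Tq\nonumber\\
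&+\sum_{j=1}^M\hbar(\omega_{c,j}-g_j^Tq)a_j^\dag a_j+H_d .
\end{align}
The masses are absorbed in the coordinates $q$, and $H_d$ describes the drives.
The real symmetric matrix $K>0$ contains all mechanical frequencies and couplings.
The real vectors $\xi$ and $g_j$ give the response to the weak field $B$ and the coupling to cavity $j$.
The dual-probe scheme \cite{Zhang} has $N=2$, $M=1$, $K_{12}=V\sqrt{\omega_{m1}\omega_{m2}}$, and $g_1$ parallel to $\xi$.

Each cavity is driven on resonance and has linewidth $\kappa_j$ and photon number $n_j$.
Detuning is discussed in Sec.~III.
The linearized Langevin equations for the probes and the optical quadratures are
\begin{align}
\dot X_j&=-\tfrac{\kappa_j}{2}X_j+\sqrt{\kappa_j}X_{in,j},\nonumber\\
\dot Y_j&=-\tfrac{\kappa_j}{2}Y_j+\sqrt{2n_j}\,g_j^Tq+\sqrt{\kappa_j}Y_{in,j},\\
\ddot q&=-Kq-\gamma\dot q+\hbar\sum_j\sqrt{2n_j}\,g_jX_j+\xi B+f.\nonumber
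\end{align}
All spectra are symmetrized and double sided, so a vacuum quadrature has spectrum $1/2$.
The thermal force $f$ has spectrum $\Theta\gamma$, where $\gamma$ is the damping matrix and $\Theta=\hbar\omega\coth(\hbar\omega/2k_BT)$.

We take the Fourier transform, use $O_{out}=\sqrt\kappa O-O_{in}$, and absorb the cavity phase delays into the input and output fields.
This gives $X_{out}=X_{in}$ and
\begin{equation}\label{out}
Y_{out}=Y_{in}+C^T\chi\left[CX_{in}+(\xi B+f)/\sqrt\hbar\right],
\end{equation}
where $\chi=(K-\omega^2-i\omega\gamma)^{-1}$ and the $N\times M$ matrix $C$ has columns
\begin{equation}
C_j=\sqrt{\frac{2\hbar n_j\kappa_j}{\kappa_j^2/4+\omega^2}}\;g_j .
\end{equation}

The signal lies in the band $\omega_1\le\omega\le\omega_2$.
We use the variable $x=\omega^2$, in which the band is an interval $E$ of width $W=\omega_2^2-\omega_1^2$.
We take $C$ to be constant on $E$, as is appropriate for a broad cavity or a narrow band.
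The error of this step is bounded below \eref{var}.

The outputs are detected with efficiency $\eta$.
This adds noise $\epsilon_2/2$ to each quadrature, where $\epsilon_2=(1-\eta)/\eta$.
We study two readouts.

(a) The light is coherent and the phase quadratures are measured.

(b) The light is in any stationary state whose quadrature spectral matrix is at least $\epsilon_1/2$ times the identity, with $0<\epsilon_1\le1$.
Any frequency-dependent linear combination of output quadratures may be measured, and $\eta<1$.
This includes frequency-dependent squeezing up to $e^{-2r}=\epsilon_1$, entanglement between the beams, idler beams (zero columns of $C$), and variational readout.

\section{Weak field detection}
\emph{Additional noise.}
Consider the combination $l^\dag Y+k^\dag X$ of the detected quadratures, and set $\phi=\chi^\dag Cl$.
By \eref{out}, its signal part is $\phi^\dag\xi B/\sqrt\hbar$.
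Apart from the detection noise, its noise part is
\begin{equation}
l^\dag Y_{in}+(C^T\phi+k)^\dag X_{in}+\phi^\dag f/\sqrt\hbar .
\end{equation}
For readout (a) we have $k=0$, and twice the optical noise spectrum equals
\begin{equation}\label{opt}
s_1|l|^2+s_2|C^T\phi|^2,
\end{equation}
with $s_1=1/\eta$ and $s_2=1$.
For readout (b) it is at least $\epsilon_1(|l|^2+|C^T\phi+k|^2)+\epsilon_2(|l|^2+|k|^2)$.
The minimum over $k$ is again \eref{opt}, now with
\begin{equation}
s_1=\epsilon_1+\epsilon_2,\qquad s_2=\frac{\epsilon_1\epsilon_2}{\epsilon_1+\epsilon_2}.
\end{equation}
For $M=1$ and $\gamma=0$ this minimum is reached by the squeezed-variational readout \cite{Kimble}.
The tangents of the required squeezing and homodyne angles are real multiples of $C^T\chi C$.
They are therefore rational in $\omega^2$, and such rotations can be made with lossless filter cavities \cite{Purdue}.

We define
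\begin{equation}
\begin{gathered}
\sigma=\tfrac\hbar2\sqrt{s_1s_2},\qquad G=(s_2/s_1)^{1/4}C,\\
L=GG^T,\qquad P=\Tr L .
\end{gathered}
\end{equation}
The total measurement strength $P$ is linear in the photon numbers.
After rescaling $l$, the additional noise referred to $B$ is
\begin{equation}\label{var}
S=\min_{l,\phi}\frac{\sigma(|l|^2+|G^T\phi|^2)+\Theta\,\phi^\dag\gamma\phi}{|\xi^T\phi|^2},
\end{equation}
where the minimum is taken subject to $(K-x+i\omega\gamma)\phi=Gl$.
For readout (b), $S$ is a lower bound in general and is attained when $M=1$ and $\gamma=0$.
If each $|C_j|^2$ differs from its assumed constant value by at most some factor, rescaling the components of $l$ shows that $S$ changes by at most that factor.

We first set $\gamma=0$ and disregard the finitely many eigenvalues of $K$ on the $x$ axis.
With $l'=l+iG^T\phi$, the constraint becomes $(K-x+iL)\phi=Gl'$, and $l'$ is arbitrary.
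Since $l^\dag G^T\phi=\phi^\dag(K-x)\phi$ is real, we have $|l'|^2=|l|^2+|G^T\phi|^2$.
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{F}
\frac{\sigma}{S(x)}=\left|G^T(K-iL-x)^{-1}\xi\right|^2=\im m(x),
\end{equation}
where $m(z)=\xi^T(K-iL-z)^{-1}\xi$.
We use this formula for all real $x$ and introduce
\begin{equation}\label{defs}
S_0=\frac{\sigma W}{\pi|\xi|^2},\qquad \beta=\frac{\pi P}{W},\qquad t(x)=\frac{S_0}{S(x)} .
\end{equation}
The function $t$ is the normalized SNR.
The resources $\sigma$, $P$ and $|\xi|$ are held fixed, while $N$, $M$, $K$ and the directions of $\xi$ and $g_j$ are free.

\emph{Sum rules.}
The eigenvalues $z_k$ of $K-iL$ satisfy $\im z_k\le0$ and $\sum_k|\im z_k|=P$.
A real eigenvalue belongs to an eigenvector of $K$ that is annihilated by $L$.
Removing such dark modes leaves $S$ and $P$ unchanged and can only shorten $\xi$.
The remaining $m(z)$ is analytic for $\im z\ge0$ and behaves as $-|\xi'|^2/z$ at infinity, with $|\xi'|\le|\xi|$.
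Closing the contour gives
\begin{equation}\label{sum1}
\int_{-\infty}^{\infty}t\,dx\le W,
\end{equation}
with equality when there are no dark modes.
This is the counterpart of the antenna limit \cite{Michelson,Price}.
It implies that the peak noise $S_{max}=\sup_ES$ is at least $S_0$.

The power enters through a second family of relations.
Let $\Pi(z)=\prod_k(z-z_k)$ and $v>0$.
Since $t=O(x^{-2})$, the function $(1-t/v)|\Pi(x)|^2$ is a monic real polynomial of the same degree as $|\Pi(x)|^2$.
Denote its zeros by $\zeta_k$.
For any complex $\zeta$ and $r\to\infty$,
\begin{equation}
\int_{-r}^{r}\ln|x-\zeta|\,dx=2r\ln r-2r+\pi|\im\zeta|+o(1).
\end{equation}
Summing over the zeros and poles of $1-t/v$, we obtain
\begin{align}\label{sum2}
\int_{-\infty}^\infty\ln\left|1-\frac tv\right|dx&=\pi\sum_k|\im\zeta_k|-2\pi P\nonumber\\
&\ge-2\beta W .
\end{align}
Thus at finite power the SNR cannot stay very close to any one value $v$ across the band.

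\emph{The noise limit.}
Let $t_-=\tanh\beta$, $t_+=\coth\beta$ and $\mathcal I=[t_-,t_+]$.
Let $R(\zeta)=\sqrt{(\zeta-t_-)(\zeta-t_+)}$, with its cut on $\mathcal I$ and $R\sim\zeta$ at infinity.
The arcsine probability measure $d\nu=dy/(\pi|R(y)|)$ on $\mathcal I$ has the standard properties \cite{Saff}
\begin{equation}\label{arc}
\begin{gathered}
\int\frac{d\nu(y)}{\zeta-y}=\frac1{R(\zeta)},\\
\int\ln y\,d\nu(y)=\ln\frac{(\sqrt{t_+}+\sqrt{t_-})^2}{4},\\
\int\ln|v-y|\,d\nu(y)=\ln\frac{t_+-t_-}{4}\quad(v\in\mathcal I).
\end{gathered}
\end{equation}
Consider the Poisson kernel
\begin{equation}\label{tstar}
t_*(\theta)=\frac{\sinh2\beta}{\cosh2\beta+\cos\theta},
\end{equation}
and write $\langle\cdot\rangle_\theta$ for the uniform average over $[0,\pi]$.
The variable $1/t_*$ has distribution $\nu$, and $v\mapsto1/v$ maps $\mathcal I$ onto itself.
Hence \eref{arc} gives
\begin{equation}\label{sat}
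\langle t_*\rangle_\theta=1,\quad
\Big\langle\ln\Big|1-\frac{t_*}{v}\Big|\Big\rangle_\theta=-2\beta\quad(v\in\mathcal I).
\end{equation}
An SNR distributed as $t_*$ on $E$ and vanishing elsewhere would therefore saturate \eref{sum1}, and \eref{sum2} for every $v\in\mathcal I$.
We now combine these constraints with positive weights to show that no network does better.

Let $U(\tau)$ be a smooth, nondecreasing, concave function on $[0,\infty)$.
Define
\begin{equation}
\begin{gathered}
\lambda=\int U'\,d\nu\ge0,\qquad Q(\tau)=\lambda\tau-U(\tau),\\
D(\tau)=\int\frac{Q'(\tau)-Q'(y)}{\tau-y}\,d\nu(y).
\end{gathered}
\end{equation}
Because $Q$ is convex, $D\ge0$.
The function
\begin{equation}
Z(\zeta)=R(\zeta)\int\frac{Q'(y)}{\zeta-y}\,d\nu(y)
\end{equation}
is analytic off $\mathcal I$.
It vanishes at infinity, since $\int Q'd\nu=0$.
For $\tau=\re\zeta\ge0$, \eref{arc} allows us to write
\begin{equation}
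Z(\zeta)=Q'(\tau)-R(\zeta)\int\frac{Q'(\tau)-Q'(y)}{\zeta-y}\,d\nu(y).
\end{equation}
The integrand is bounded because $|\zeta-y|\ge|\tau-y|$.
So $Z$ is bounded near the cut, and its boundary values are $Z(\tau\pm i0)=Q'(\tau)-R(\tau\pm i0)D(\tau)$.
On the cut $R(\tau\pm i0)=\pm i|R(\tau)|$, and Cauchy's formula yields
\begin{equation}
Z(\zeta)=\int_{\mathcal I}\frac{d\mu(v)}{\zeta-v},\qquad d\mu=\frac{|R(v)|D(v)}{\pi}\,dv\ge0 .
\end{equation}
This is the usual equilibrium measure in the convex external field $Q$ \cite{Saff}.

Now set
\begin{equation}
\Phi(\tau)=\lambda\tau-\int_{\mathcal I}\ln\left|1-\frac\tau v\right|d\mu(v).
\end{equation}
Then $\Phi'=\lambda-\re Z(\tau+i0)$, so that
\begin{equation}
(\Phi-U)'=D(\tau)\re R(\tau+i0).
\end{equation}
The right side is nonpositive below $\mathcal I$, zero on $\mathcal I$, and nonnegative above it.
Hence there is a constant $c$ such that
\begin{equation}\label{maj}
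\Phi\ge U+c\ \text{ on }[0,\infty),\qquad \Phi=U+c\ \text{ on }\mathcal I .
\end{equation}
We also have $\Phi\ge0$.
For $0\le\tau\le t_-$ this holds because the logarithm is nonpositive.
For $\tau\ge t_-$ it follows from $\Phi(\tau)\ge U(t_-)+c=\Phi(t_-)$.

Combining these properties with Eqs.~(\ref{sum1}), (\ref{sum2}) and (\ref{sat}), we find
\begin{align}
\int_E[U(t)+c]\,dx&\le\int_{-\infty}^\infty\Phi(t)\,dx\nonumber\\
&\le W[\lambda+2\beta\mu(\mathcal I)]\nonumber\\
&=W\langle\Phi(t_*)\rangle_\theta\nonumber\\
&=W\langle U(t_*)+c\rangle_\theta .
\end{align}
The integrals over $x$ and $v$ may be exchanged because $\mu$ has a bounded density supported away from zero, so that $\int|\ln|1-t/v||\,d\mu\le\text{const}\times t$.

Smoothness of $U$ is not needed.
Given any nondecreasing concave $U$ on $(0,\infty)$, average $U(\tau+s)$ with a smooth weight over $s\in[\varepsilon,2\varepsilon]$.
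The result is admissible above, is at least $U$, and tends to $U$ uniformly on $\mathcal I$ as $\varepsilon\to0$.

Write $\langle\cdot\rangle_E=W^{-1}\int_E(\cdot)\,dx$, which reduces to the ordinary frequency average for a narrow band.
We have proved our main result.
\emph{For every undamped network, either readout, and every nondecreasing concave function $U$,}
\begin{equation}\label{main}
\left\langle U\!\left(\frac{S_0}{S}\right)\right\rangle_{\!E}\le
\left\langle U\!\left(\frac{\sinh2\beta}{\cosh2\beta+\cos\theta}\right)\right\rangle_{\!\theta}.
\end{equation}

To bound the peak noise, take $U=\min(\tau,\tau_0)$ with $\tau_0=S_0/S_{max}$.
The left side is then $\tau_0$, and the right side is smaller unless $\tau_0\le t_-$.
Therefore
\begin{equation}\label{peak}
S_{max}\ge S_0\coth\beta .
\end{equation}
For readout (b), this reads
\begin{equation}
S_{max}\ge\frac{\hbar W\sqrt{\epsilon_1\epsilon_2}}{2\pi|\xi|^2}
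\coth\frac{\pi\sqrt{\epsilon_1\epsilon_2}\,\Tr CC^T}{(\epsilon_1+\epsilon_2)W}.
\end{equation}
At low power, \eref{peak} exceeds the earlier limit $S_0$ by the unbounded factor $1/\beta$.

The choices $U=-1/\tau$, $\ln\tau$ and $-1/(1+\rho\tau)$ give, by \eref{arc},
\begin{align}
\langle S\rangle_E&\ge S_0\coth2\beta,\nonumber\\
\exp\langle\ln S\rangle_E&\ge S_0/(1-e^{-4\beta}),\\
\Big\langle\frac{S}{S+\rho S_0}\Big\rangle_E&\ge1-\frac{\rho}{\sqrt{\rho^2+2\rho\coth2\beta+1}} .\nonumber
\end{align}
The last quantity is the relative error of the noncausal Wiener filter for a random field with flat spectrum $\rho S_0$.

\emph{The optimal network.}
Let $x_0$ be the center of $E$, $w=W/2$, and $\theta_k=(2k-1)\pi/2N$ for $k=1,\dots,N$.
We choose the poles
\begin{equation}\label{poles}
z_k=x_0+w\cos(\theta_k+i\alpha),\quad \sinh\alpha=\frac{2\beta}{\pi}\sin\frac{\pi}{2N}.
\end{equation}
They lie in the lower half plane.
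Since $\sum_k\sin\theta_k=1/\sin(\pi/2N)$, they satisfy $\sum_k|\im z_k|=P$.
Hence $\Pi=A_N+iPA_{N-1}$, where $A_N$ and $A_{N-1}$ are real monic polynomials of degrees $N$ and $N-1$.

By the Hermite-Biehler theorem \cite{Levin}, the zeros of these two polynomials are real and strictly interlacing.
For such a pair, Euclid's algorithm gives a three-term recurrence with positive coefficients $J_k^2$ \cite{Wendroff}:
\begin{equation}\label{rec}
A_{N-k+1}=(z-x_0)A_{N-k}-J_k^2A_{N-k-1}.
\end{equation}
Every diagonal term equals $x_0$ because the poles are symmetric about $\re z=x_0$.
Let $K$ be the tridiagonal matrix with diagonal $x_0$ and off-diagonal entries $J_1,\dots,J_{N-1}$.
One cavity reads the first site, $G=\sqrt Pe_1$, and the field acts on the last, $\xi=|\xi|e_N$.
Then $\det(z-K+iL)=\Pi(z)$.
For example, $N=2$ requires $J_1^2=(w^2+P^2)/2$.

The chain is stable if $P\le\omega_1^2/2$, a mild condition for a narrow band, which we assume from now on.
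To see this, take $x=x_0-w\cosh\alpha-d$ with $d\ge2P/\pi$.
Then $\sum_k|\arg(z_k-x)|<P/d\le\pi/2$, so $A_N(x)=\re\Pi(x)\ne0$.
Since $w\cosh\alpha\le w+P$, all eigenvalues of $K$ exceed $\omega_1^2-2P\ge0$.

The corner cofactor of a tridiagonal matrix does not depend on its diagonal, so \eref{F} gives $S\propto|\Pi(x)|^2$.
Put $y=(x-x_0)/w$ and let $T_{2N}$ be the Chebyshev polynomial.
Comparing zeros shows that $|\Pi|^2\propto\cosh2N\alpha+T_{2N}(y)$.
The function $\sinh2N\alpha/[\cosh2N\alpha+T_{2N}(y)]$ has residues $\sin(\theta_k-i\alpha)/(2iN)$ at its upper poles $y=\cos(\theta_k-i\alpha)$.
Its integral over the real $y$ axis is therefore $2c_N$, where
\begin{equation}
c_N=\frac{\pi\cosh\alpha}{2N\sin(\pi/2N)} .
\end{equation}
Equality in \eref{sum1} fixes the normalization, and the exact spectrum is
\begin{equation}\label{SN}
S^{(N)}=S_0\,c_N\frac{\cosh2N\alpha+T_{2N}(y)}{\sinh2N\alpha}.
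\end{equation}

Its peak value in the band is
\begin{equation}\label{peakN}
S^{(N)}_{max}=S_0\,c_N\coth N\alpha .
\end{equation}
We have $N\alpha\ge N\tanh\alpha=\beta/c_N$ and $c_N\ge1$.
Since $s\coth s$ is increasing, $\coth N\alpha\le c_N\coth\beta$, and thus
\begin{equation}\label{excess}
1\le\frac{S^{(N)}_{max}}{S_0\coth\beta}\le\left[\frac{\pi/2N}{\sin(\pi/2N)}\right]^2+\frac{\beta^2}{N^2}.
\end{equation}

As $N\to\infty$, we have $c_N\to1$ and $N\alpha\to\beta$.
With $y=\cos\vartheta$, the Riemann-Lebesgue lemma shows that the distribution of $T_{2N}(y)=\cos2N\vartheta$ over the band tends to that of $\cos\theta$ with uniform $\theta$.
On the band, $S_0/S^{(N)}$ stays in a compact subset of $(0,\infty)$, where $U$ is continuous.
Hence \emph{the same sequence of chains approaches equality in \eref{main} for every $U$}.
All the limits above are therefore sharp.

\emph{Comparison with existing schemes.}
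For one and two sites, \eref{peakN} reduces to
\begin{equation}\label{onetwo}
S^{(1)}_{max}=S_0\left(\beta+\frac{\pi^2}{4\beta}\right),\qquad S^{(2)}_{max}=\frac12S^{(1)}_{max}.
\end{equation}
The smallest value of $S^{(1)}_{max}$ is $\pi S_0$, reached at $\beta=\pi/2$.
For readout (a) with $\eta=1$, this is the SQL at the band edges.

In the dual-probe scheme $G$ is parallel to $\xi$.
For any such single-cavity device, \eref{F} gives
\begin{equation}
S=\frac{\sigma P}{|\xi|^2}\left(1+\frac1{u^2}\right),\qquad u(x)=G^T(K-x)^{-1}G .
\end{equation}
Here $u=\sum_kb_k/(x_k-x)$ with $b_k\ge0$ and $\sum_kb_k=P$.
Boole's identity \cite{Boole} states that the set where such a function satisfies $|u|\ge s$ has length $2P/s$.
Thus $\inf_E|u|\le2P/W$, which gives $S_{max}\ge S^{(1)}_{max}$.
In this geometry, no choice of $V$, of the frequency difference or of further probes improves the peak noise over one collective mode with the same $|\xi|$ and $P$.
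For two identical probes, $V$ only moves that mode to the frequency $\sqrt{\omega_m(\omega_m+V)}$.

Next consider an array of identical uncoupled sensors, $K=\omega_m^2\openone$, with any cavities and with entangled light allowed.
Diagonalizing $L$ in \eref{F} shows that $1/S$ is a weighted mean of single-mode spectra $1/S^{(1)}$ centered at $\omega_m^2$, each of strength at most $P$.
One edge of the band is at least $w$ away from $\omega_m^2$.
Hence $S_{max}\ge S_0(\beta'+\pi^2/4\beta')$ for some $\beta'\le\beta$.

Since $\coth\beta\le\coth\beta'\le1/\beta'+\beta'/3$ and $\pi^2<12$, both classes obey
\begin{equation}
S_{max}\ge\frac{\pi^2}{4}S_0\coth\beta .
\end{equation}
With the same resources, the chain therefore gains a factor of at least $\pi^2/4$ (3.9 dB) as $N\to\infty$.
By \eref{onetwo}, two sites suffice for a factor of two.
These gains remain when both sides use the optimal squeezed-variational readout.

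We do not claim that the chain is the only optimal design.
The kernel (\ref{tstar}) is also the sum of an infinite row of Lorentzians with spacing $W/N$ and half-width $P/N$, which describes a bank of staggered sensors in separate cavities.
For equal single-probe couplings, such a bank needs $N$ times as many photons as a shared cavity to reach the same $P$.

The lower bounds also apply to the detuned drive used in Ref.~\cite{Zhang}.
Any linear meter with one output records $g^Tq+q_n$ and exerts a force $g(f_n-k_og^Tq)$, where $q_n$ and $f_n$ are its noises and $k_o$ is the optical spring.
Set $\chi_{gg}=g^T\chi g$ and $\chi_{g\xi}=g^T\chi\xi$, both real for $\gamma=0$.
The additional noise is $[q_n+\chi_{gg}(f_n+k_oq_n)]/\chi_{g\xi}$.
Completing the square, its spectrum takes the form
\begin{equation}
S=\frac{s_q(1+b\chi_{gg})^2+s_f\chi_{gg}^2}{\chi_{g\xi}^2}
\end{equation}
with real $b$.
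Suppose that $b$ and $s_q,s_f>0$ can be taken as constant on the band, as for a band much narrower than $\kappa$.
By the Sherman-Morrison formula, $S$ is then given by \eref{F} with $K\to K+bgg^T$, $\sigma=\sqrt{s_qs_f}$ and $G=(s_f/s_q)^{1/4}g$.
Our lower bounds never used $K>0$, so they hold with these values.

\emph{Damping and temperature.}
Now let $\gamma$ be any positive definite matrix.
Assume $\Theta\ge2\sigma\omega_2$ on the band, for which $k_BT\ge\sigma\omega_2$ is sufficient.
For a pair $(l,\phi)$ admissible in \eref{var}, define
\begin{equation}
\tilde G=\big(G,\ \sqrt{\omega_2\gamma}\big),\qquad
\tilde l=\begin{pmatrix}l\\-i\omega\sqrt{\gamma/\omega_2}\,\phi\end{pmatrix}.
\end{equation}
Then $(K-x)\phi=\tilde G\tilde l$, so $(\tilde l,\phi)$ is admissible for an undamped network with $N$ extra ports.
Moreover,
\begin{equation}
|\tilde l|^2+|\tilde G^T\phi|^2\le|l|^2+|G^T\phi|^2+2\omega_2\phi^\dag\gamma\phi .
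\end{equation}
Using $|\xi^T\phi|^2\le(\xi^T\gamma^{-1}\xi)(\phi^\dag\gamma\phi)$, we obtain
\begin{equation}\label{thermal}
S\ge\tilde S+\frac{\Theta-2\sigma\omega_2}{\xi^T\gamma^{-1}\xi}.
\end{equation}
Here $\tilde S$ is the noise of the extended network.
It obeys Eqs.~(\ref{main}) and (\ref{peak}) with $\beta$ replaced by $\beta+\pi\omega_2\Tr\gamma/W$.
At high temperature, the last term of \eref{thermal} becomes the thermodynamic limit of Ref.~\cite{Bowen}.
The finite-power limit thus adds to the thermal floor.

Conversely, give each site of the chain the same damping rate $\gamma$ and use readout (a).
Put $z=x+i\omega\gamma$ and $\Lambda=\Theta/(2\sigma\omega)$.
For $l=1$, the numerator of \eref{var} is $\sigma[1+|u|^2+2\Lambda\im u]$, with $u=u(z)$.
We have $1-iu=\Pi/A_N$ and $1+iu=\bar\Pi/A_N$, where $\bar\Pi(z)=\prod_k(z-z_k^*)$.
The denominator is a constant divided by $|A_N(z)|^2$.
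Therefore
\begin{equation}
\frac{S}{S^{(N)}}=\frac{(1+\Lambda)|\Pi(z)|^2+(1-\Lambda)|\bar\Pi(z)|^2}{2|\Pi(x)|^2}.
\end{equation}
Both $\Pi(z)/\Pi(x)$ and $\bar\Pi(z)/\bar\Pi(x)$ are products of factors that differ from one by at most $\omega_2\gamma/|\im z_k|$.
Their squared moduli thus differ from one by at most $e^{2\delta}-1$, where
\begin{equation}\label{delta}
\delta=\frac{\omega_2\gamma}{P\sin(\pi/2N)}\sum_{k=1}^N\frac1{\sin\theta_k}.
\end{equation}
Throughout the band, we then have
\begin{equation}\label{damped}
S\le S^{(N)}\left[1+\max(1,\Lambda)(e^{2\delta}-1)\right].
\end{equation}
For readout (a), the lower and upper bounds meet when $\gamma\to0$ at fixed temperature and then $N\to\infty$.
For readout (b), we have shown attainment only at $\gamma=0$.

\section{Application example: weak magnetic field detection}
Following Ref.~\cite{Zhang}, let each probe have mass $m_0$ and length $\ell$ and carry a current $\pm I$.
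Then $\xi_j=\pm I\ell/\sqrt{m_0}$.
All probes couple equally to one cavity.
With equal damping rates, the noise is unchanged by a common rotation of $K$, $G$ and $\xi$.
For even $N$, choose an orthogonal matrix $O$ that maps $e_1$ to $(1,1,\dots,1)/\sqrt N$ and $e_N$ to $(1,-1,\dots,1,-1)/\sqrt N$.
The chain is then realized by the stiffness matrix $OKO^T$, with half of the currents reversed.
It needs no extra mass, current or light.

For $N=2$, $OKO^T$ is diagonal with entries $x_0\pm J_1$.
The design then consists of two uncoupled, detuned probes with opposite currents.
Between the resonances their responses to the light partly cancel, as in Refs.~\cite{Briant,Caniard}, while their responses to the field add.

We take $\omega_m=2\pi\times10.56$ MHz, $\gamma=2\pi\times32$ Hz and $m_0=48$ pg \cite{Teufel}.
As in Ref.~\cite{Zhang}, we use $\ell=15\,\mu$m, $I=10\,\mu$A and $T=1$ mK.
The band is 100 kHz wide and centered on $\omega_m$.
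For readout (a) with $\eta=1$, we find $S_0\approx3.0\times10^{-15}N^{-1}\,\mathrm{T^2/Hz}$ and $\Lambda\approx4.0$.

We set $\beta=\pi/2$, the best value for identical probes.
With $\kappa=2\omega_m$, this requires a collective coupling rate $|g|\sqrt{\hbar n/2\omega_m}\approx0.05\,\omega_m$.
The cavity factor $|C|^2$ then stays within about $0.5\%$ of its central value.
Equation~(\ref{delta}) gives $\delta\approx1.3\times10^{-3}$ for $N=2$ and $6.2\times10^{-3}$ for $N=4$.

\begin{table}[t]
\caption{Peak noise $S_{max}/S_0$ over a 100 kHz band, including damping and thermal noise, for constant $C$.
The values in parentheses are $\sqrt{S_{max}}$ in $\mathrm{nT}/\sqrt{\mathrm{Hz}}$.
For $N=2$, the first row covers the symmetric dual-probe geometry with any $V$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $N=2$ & $N=4$\\ \hline
One collective mode & $\ge3.14$ (68) & $\ge3.14$ (48)\\
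Chain, \eref{damped} & $\le1.59$ (49) & $\le1.28$ (31)\\
Any network, \eref{thermal} & $\ge1.09$ (40) & $\ge1.09$ (28)
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates the closed forms of Sec.~III for these parameters.
The first row uses \eref{onetwo}, since damping only increases the noise of a single mode.
Two probes tuned to the band edges nearly halve the peak noise.
Four probes lower it by a factor of more than 2.4 and come within $18\%$ of the limit for all networks.

As a second case, keep the photon number, neglect damping, and use readout (b) with 10 dB of squeezing and $\eta=0.9$.
In units of the value of $S_0$ above, the best peak noise of identical sensors is $0.41$.
The two-site design reaches $0.21$, and the limit for all networks is $0.16$.

The accuracy of $8.4\times10^{-20}$ T quoted in Ref.~\cite{Zhang} is not a spectral density and cannot be compared with Table~\ref{tab}.
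For two probes with these parameters, the thermal force alone sets a floor of about $2.5\,\mathrm{nT}/\sqrt{\mathrm{Hz}}$.

\section{Conclusion}
We have found the exact trade-off between optical power, bandwidth and additional noise for networks of undamped mechanical probes.
The optimal SNR is distributed over the band as a Poisson kernel, and the lowest peak noise is $S_0\coth\beta$.
A Chebyshev chain in one cavity approaches this optimum.
It gains a factor of at least $\pi^2/4$ over the dual-probe geometry and over entangled arrays of identical sensors with the same resources.

The results assume static passive mechanics and a readout strength that is flat over the band.
Negative-mass and modulated schemes \cite{TsangCaves,Woolley} lie outside this model.
At fixed $N$ and nonzero damping we have given upper and lower bounds, and the exact optimum in that case remains open.

\end{document}
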